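\documentclass[aps,pra,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A sharp law for the collapse and revival of hard-core quasicondensates in tilted bichromatic optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard-core bosons in a tilted bichromatic lattice return to their initial state when the Bloch and Zener periods are commensurate, and simulations show that their condensate is depleted in between. We determine the size of the condensate for commensurate and incommensurate periods alike, at weak force and large particle number $N$. If Landau-Zener tunneling has left a fraction $p$ of the particles in the upper miniband, we prove that the largest natural-orbital occupation is at most of order $[p(1-p)]^{-1/2}$, independently of $N$. After $n$ passages of the zone boundary it is of order $\min\{\sqrt N,1/|\sin n\vartheta|\}$, where $\vartheta$ is fixed by the offset of the Wannier-Stark ladders. Away from a resonance, this holds for all $n$ after release from a flat-bottomed trap, and for $|\sin n\vartheta|\ge N^{-1/4}$ after release from a harmonic trap. For incommensurate periods the average over $n$ is of order $\log N$. All estimates are uniform in time.
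\end{abstract}

\maketitle

\section{introduction}

A constant force makes a lattice particle perform Bloch oscillations, with Landau-Zener tunneling whenever it passes a small band gap. A bichromatic lattice has two minibands separated by such a gap. The two effects then combine into coherent Bloch-Zener oscillations \cite{Breid}, which have been observed with cold atoms \cite{Kling}. Because the spectrum consists of two Wannier-Stark ladders, the motion has two periods, and a one-particle state recurs exactly if they are commensurate.

Cai, Chen and Wang \cite{Cai} showed that this reconstruction carries over to hard-core bosons. They also computed the one-body density matrix numerically for up to 150 particles. They found that the condensate fraction drops at the tunneling event, that correlations then decay exponentially, and that both are restored at the Bloch-Zener time. Two questions remain. How deep is the drop when the particle number $N$ is large? And how much of the condensate comes back when the reconstruction is not exact, as is always the case for incommensurate periods?

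Related work does not answer them. Interacting interband oscillations have been studied in mean-field theory \cite{Witthaut} and in a two-band Bose-Hubbard model \cite{Plotz}. For the simple tilted lattice, pure point spectrum has been proved for every $N$ \cite{DeRoeck}, which gives recurrence without control of its dependence on $N$. The $\sqrt N$ occupation of the hard-core quasicondensate goes back to Lenard \cite{Lenard}. It has been studied in traps by numerical and field-theoretic methods \cite{Rigol,Brun,Colcelli}, and during free expansion \cite{Takacs}. The order was found to disappear after a lattice quench \cite{Cartarius}, and is proved to disappear in a localizing random potential \cite{Seiringer}. We know of no earlier estimate for the condensate in Bloch-Zener oscillations that is uniform in $N$ and in time.

Here we prove such estimates for the release protocol of Ref.~\cite{Cai}. A single tunneling event reduces the condensate occupation to order one. Its later revivals obey one law for all ratios of the two periods, in which exact reconstruction is the case $\sin n\vartheta=0$.

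Section II defines the model and states two general estimates for the density matrix. Section III derives the short-time depletion and the long-time revivals, and Section IV summarizes. The supporting proofs are in four appendices.

\section{model and method}

The bosons occupy the infinite chain, with at most one per site, and
\begin{equation}
H=-\sum_j(b_j^\dagger b_{j+1}+\mathrm{H.c.})+\sum_j[\delta(-1)^j+U_j]\,b_j^\dagger b_j .
\end{equation}
For $t<0$ the gas is in its ground state in a trap $U_j=V(Fj)$. At $t=0$ the trap is replaced by the tilt $U_j=Fj$. We assume that $V\ge V(0)=0$, that $V''$ is bounded, and that $V(x)\ge cx^2$ for large $|x|$. The harmonic trap of Ref.~\cite{Cai} is $V(x)\propto x^2$. We call the trap \emph{flat} if $V$ vanishes on an interval around $0$.

The Jordan-Wigner transformation gives free fermions $f_j$. Let $h_0$ be their one-particle Hamiltonian for $U_j=0$, and put
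\begin{equation}
h_{\rm init}=h_0+V(Fj),\qquad h_e=h_0+Fj,\qquad u(t)=e^{-ith_e}.
\end{equation}
Fix $k_F\in(0,\pi/2)$. The initial state fills all levels of $h_{\rm init}$ up to $E_F=-(4\cos^2k_F+\delta^2)^{1/2}$. We write $\gamma_0$ for the projector on these levels, $N=\tr\gamma_0$, and $\gamma(t)=u(t)\gamma_0u(t)^\dagger$. The quantity of interest is the largest eigenvalue $\lambda_0(t)$ of $\rho_{ij}=\langle b_i^\dagger b_j\rangle$.

We work at weak force, with $0\le\delta^2\le C_0F$. This is the regime of appreciable tunneling, since the Landau-Zener probability is $e^{-\pi\delta^2/2F}$ \cite{Hagedorn}. The particle number is of order $1/F$, and the cloud is comparable in size to its oscillation amplitude. The clouds in the two minibands may separate or overlap.

Let $\Pi$ project on quasimomenta $|k|>\pi/2$. The fraction of fermions in the upper miniband is
\begin{equation}
p(t)=N^{-1}\tr[\Pi\gamma(t)].
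\end{equation}
Fix $0<k_0<\pi/2-k_F$. We call $t$ \emph{admissible} if $|Ft-m\pi|\le k_0$ for some integer $m$. At such times no part of the Fermi sea is crossing the gap.

Throughout, $F$ is sufficiently small. The positive constants $c,C$ may depend on $V,k_F,k_0,C_0$ and on $\epsilon$ below, but not on $F$, $\delta$ or the time. We write $X\asymp Y$ for $cY\le X\le CY$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

The Jordan-Wigner string between two sites of an interval $I$ lies in $I$. The block $\rho_I$ is therefore determined by the block $\gamma_I$, and we write $\lambda(\gamma_I)=\|\rho_I\|$. The next two estimates hold, with absolute constants, for every number-conserving Gaussian state. They are proved in Appendices A and B.

\begin{proposition}\label{P1}
If $\gamma_I\le\eta\le1$, then
\begin{equation}
\lambda(\gamma_I)\le C\min\{(\tr\gamma_I)^{1/2},(1-\eta)^{-1/2}\},\qquad
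|\rho_{ij}|\le Ce^{-c(1-\eta)N_{ij}}\quad(i,j\in I),
\end{equation}
where $N_{ij}$ is the mean number of particles strictly between $i$ and $j$.
\end{proposition}

\begin{proposition}\label{P2}
Let $I$ have $\ell$ sites, and let $\gamma,\gamma'$ be projectors on the chain. Then
\begin{equation}\label{stab1}
\big|\lambda(\gamma_I)^{1/2}-\lambda(\gamma_I')^{1/2}\big|\le C\ell^{1/4}\|\gamma_I-\gamma_I'\|_1^{1/2}.
\end{equation}
If $\gamma'=U\gamma U^\dagger$ with $U$ unitary, then also
\begin{equation}\label{stab2}
\big|\lambda(\gamma_I)^{1/2}-\lambda(\gamma_I')^{1/2}\big|\le C\ell^{3/4}\|U-1\|.
\end{equation}
\end{proposition}

For $\eta=1$, Proposition~\ref{P1} is a bound of the type that Lenard obtained for the uniform gas \cite{Lenard}. It is only a tool here. The collapse of the condensate comes from the dependence on $\eta$.

\section{quantum dynamics of hard-core bosons}

\subsection{Short-time depletion}

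Tunneling splits each orbital into two parts, which move a distance of order $1/F$ apart. On shorter intervals they no longer interfere, so no mode there can be fully occupied. Appendix C makes this precise.

\begin{lemma}\label{L1}
(i) $N\asymp1/F$, $\|\Pi\gamma_0\|\le C\sqrt F$, and $\|Fj\,u(t)\gamma_0\|\le C$ for all $t$.

(ii) If $t$ is admissible and the unit vector $f$ is supported on an interval of at most $c/F$ sites, then
$\|[1-\gamma(t)]f\|\ge c\sqrt{p(1-p)}-C\sqrt F$, where $p=p(t)$.
\end{lemma}

\begin{theorem}\label{T1}
At every admissible time,
\begin{equation}\label{collapse}
c\le\lambda_0(t)\le C\min\Big\{\sqrt N,\ \frac1{\sqrt{p(1-p)}}\Big\},
\end{equation}
and $|\rho_{ij}(t)|\le Ce^{-cp(1-p)N_{ij}}$ for $|i-j|\le c/F$.
\end{theorem}

\emph{Proof.} By Lemma~\ref{L1}(i), every vector in the range of $\gamma(t)$ has at least $3/4$ of its weight in $|j|\le C/F$. Some site then has $\rho_{jj}\ge c$, which gives the lower bound. It also follows that $\gamma_I(t)\le1/4$ on each of the two outer half-lines.

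The bound $C\sqrt N$ is in Proposition~\ref{P1}. If $p(1-p)\le CF$, it implies the other bound in Eq.~(\ref{collapse}), and the estimate for $\rho_{ij}$ is trivial.

Otherwise, divide $|j|\le C/F$ into a bounded number of intervals of at most $c/F$ sites. On any interval of this length, Lemma~\ref{L1}(ii) gives $\gamma_I(t)\le1-cp(1-p)$. Since $\rho\ge0$, any partition of the chain satisfies
\[
\|\rho\|=\Big\|\sum_I\rho^{1/2}1_I\rho^{1/2}\Big\|\le\sum_I\|\rho_I\|.
\]
Proposition~\ref{P1} now gives both claims. $\square$

At a fixed tunneling probability strictly between $0$ and $1$, the condensate fraction after the first passage is thus of order $1/N$. The theorem also establishes, on distances up to $c/F$, the exponential decay seen in Ref.~\cite{Cai}.

\subsection{Long-time revivals}

The operator $h_e$ has a complete set of eigenvectors, with eigenvalues $E_0+2mF$ and $-E_0+(2m+1)F$, $m\in\mathbb Z$ \cite{Breid}. Let $\Sigma$ be $+1$ on the first ladder and $-1$ on the second. With $T_1=\pi/F$, it follows that
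\begin{equation}\label{strob}
u(nT_1)=i^n(\cos n\vartheta-i\Sigma\sin n\vartheta),\qquad
\vartheta=\frac\pi2+\frac{\pi E_0}F .
\end{equation}
The reconstruction of Ref.~\cite{Cai} occurs when $\sin n\vartheta=0$, which requires $\vartheta/\pi$ to be rational. Define
\begin{equation}
P=p(T_1),\qquad p_*=N^{-1}\|\Pi\Sigma\gamma_0\|_2^2\in[0,1].
\end{equation}
Here $P$ is the tunneling probability for one passage. Equation~(\ref{strob}) and $\|\Pi\gamma_0\|\le C\sqrt F$ give
\begin{equation}\label{pn}
p(nT_1)=p_*\sin^2n\vartheta+O\big(\sqrt F\,|\sin2n\vartheta|+F\big).
\end{equation}

For a lower bound on $\lambda_0$ we need the coherence of the initial state. Put $a=1/2$ for a flat trap, and $a=1/4$ for any other, including the harmonic one. Appendix D proves the following.

\begin{lemma}\label{L2}
There is a length $L\asymp N^{2a}$ such that, for $I=\{1,\dots,\ell\}$ with $1\le\ell\le L$,
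\[
\lambda\big((\gamma_0)_I\big)^{1/2}\ge\ell^{1/4}\big(c-C\sqrt{\ell/L}\,\big).
\]
\end{lemma}

\begin{theorem}\label{T2}
Fix $\epsilon>0$ and suppose that $P\ge\epsilon$. For every integer $n$, with $s_n=|\sin n\vartheta|$,
\begin{equation}\label{revival}
c\min\Big\{N^a,\frac1{s_n}\Big\}\le\lambda_0(nT_1)\le
C\min\Big\{\sqrt N,\frac1{s_n\sqrt{1-p_*s_n^2}}\Big\}.
\end{equation}
\end{theorem}

\emph{Proof.} Equation~(\ref{pn}) with $n=1$ gives $p_*\ge\epsilon/2$. Put $y^2=p_*s_n^2(1-p_*s_n^2)$. Then $|\sin2n\vartheta|\le Cy$, so Eq.~(\ref{pn}) gives $p(1-p)=y^2+O(y\sqrt F+F)$. If $y\ge C\sqrt F$ with $C$ large, then $p(1-p)\ge y^2/2$, and the upper bound follows from Theorem~\ref{T1}. For smaller $y$ it follows from $\lambda_0\le C\sqrt N$.

For the lower bound, write $\gamma(nT_1)=U\gamma_0U^\dagger$ with $U=\pm e^{-in\vartheta\Sigma}$. One choice of sign gives $\|U-1\|\le\sqrt2s_n$. By Lemma~\ref{L2} and Eq.~(\ref{stab2}),
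\[
\lambda_0(nT_1)^{1/2}\ge\ell^{1/4}\big[c-C\sqrt\ell\,(L^{-1/2}+s_n)\big].
\]
Take $\ell=\lfloor c'\min\{L,s_n^{-2}\}\rfloor$, with $c'$ so small that the bracket is at least $c/2$. If this makes $\ell=0$, then $s_n\ge\sqrt{c'}$, and $\lambda_0\ge c$ suffices. $\square$

The factor $1-p_*s_n^2$ matters only near a resonance at which almost all particles reach the upper miniband. By Eq.~(\ref{pn}), the resonance is excluded if $\epsilon\le P\le(1-\epsilon)\sin^2\vartheta$. For the choice $E_0=0$ made in Ref.~\cite{Cai}, this just says $\epsilon\le P\le1-\epsilon$. Under this condition the bounds match:
\begin{equation}\label{law}
\lambda_0(nT_1)\asymp\min\Big\{\sqrt N,\ \frac1{|\sin n\vartheta|}\Big\}.
\end{equation}
Equation~(\ref{law}) holds for all $n$ with a flat trap, and whenever $|\sin n\vartheta|\ge N^{-1/4}$ with a harmonic trap.

Two consequences need no condition beyond $P\ge\epsilon$. They use $1-p_*s_n^2\ge\cos^2n\vartheta$, which gives $\lambda_0(nT_1)\le C\min\{\sqrt N,|\sin2n\vartheta|^{-1}\}$.

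First, let $\vartheta/\pi$ be irrational. By Eq.~(\ref{strob}), $\lambda_0(nT_1)$ is a continuous function of $n\vartheta$ modulo $\pi$, and these angles are equidistributed. Integrating the two bounds over the angle gives, for every trap,
\begin{equation}
\lim_{M\to\infty}\frac1M\sum_{n=1}^M\lambda_0(nT_1)\asymp\log N .
\end{equation}

Second, commensurability is not needed for a revival. By Dirichlet's approximation theorem, some $1\le n\le\sqrt N$ has $s_n\le\pi/\sqrt N$. With a flat trap, an occupation of order $\sqrt N$ therefore returns within $\sqrt N$ passages, for every $\vartheta$. This order of waiting time cannot be improved in general. If $|\sin2n\vartheta|\ge c/n$ for all $n\ge1$, as holds for badly approximable $\vartheta/\pi$, then $\lambda_0(nT_1)\le Cn$.

\section{conclusion}

We have turned the reconstruction of hard-core bosons at commensurate periods into a quantitative law for arbitrary periods. Landau-Zener tunneling reduces the condensate occupation to a value independent of $N$. The occupation then recovers in inverse proportion to the phase mismatch of the two ladders, with a logarithmic average in the incommensurate case.

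The estimates give orders of magnitude at large $N$, and we have not evaluated the constants. For the harmonic trap they leave a gap between $N^{1/4}$ and $N^{1/2}$ when $|\sin n\vartheta|<N^{-1/4}$. The gap comes only from the range of lengths in Lemma~\ref{L2}, which concerns the initial ground state. Finite repulsion is not treated.

\appendix

\section{THE DENSITY MATRIX OF A GAUSSIAN STATE}

We prove Proposition~\ref{P1}. By taking limits, we may assume that $I$ is finite. We may also assume $\eta\ge3/4$, since raising $\eta$ to $3/4$ only changes constants. Put $s=2\eta-1\in[1/2,1]$.

\subsection{Determinant representation}

Write $\langle f_i^\dagger f_j\rangle=\eta\langle w_i,w_j\rangle$, with vectors satisfying $\sum_iw_iw_i^\dagger\le1$. Expanding the Jordan-Wigner string with Wick's theorem gives Lenard's formula \cite{Lenard,Seiringer}
\[
\rho_{ij}=\eta\Big\langle w_i,\adj\Big(1-2\eta\sum_{i<l<j}w_lw_l^\dagger\Big)w_j\Big\rangle,\qquad i<j .
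\]
Divide $[0,N']$, where $N'=\tr\gamma_I/\eta$, into consecutive cells of lengths $|w_i|^2$. Put $v(x)=w_i/|w_i|$ on cell $i$. For $x<y$ define
\begin{gather*}
B=\int_x^yv(x')v(x')^\dagger dx',\qquad M_q=1+(q-1)B,\qquad\tau_q=\det M_q,\\
R_q=\langle v(x),M_q^{-1}v(y)\rangle,\qquad r_q=\tau_qR_q .
\end{gather*}
The eigenvalues $\nu$ of $B$ lie in $[0,1]$ and sum to $y-x$.

The polynomial $r_q$ is minus the determinant of $M_q$ bordered by $v(x)^\dagger$ and $v(y)$. It is thus unchanged when multiples of $v(x)v(x)^\dagger$ or $v(y)v(y)^\dagger$ are added to $M_q$. Hence
\begin{equation}\label{cell}
\rho_{ij}=\eta|w_i||w_j|\,r_{-s}(x,y)
\end{equation}
for $x<y$ in cells $i\le j$. It follows that $\|\rho_I\|$ is at most twice the norm of the kernel $|r_{-s}(x,y)|1_{x<y}$ on $L^2[0,N']$.

\subsection{Averaging over the parameter $q$}

We bound $r_{-s}$ by averages of $\log|r_q|$ over real $q$. Let $\sigma$ be the law of a product of two independent standard Cauchy variables. It is even, with density $2\log|q|/[\pi^2(q^2-1)]$ \cite{Bourgade}. For one Cauchy variable $\mathcal C$, Poisson's formula reads
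\begin{equation}\label{poisson}
\mathbb E\log|b\mathcal C-z|=\log|ib-z|\qquad(b>0,\ \mathrm{Im}\,z\le0).
\end{equation}
Using it twice gives $\int\log|q-z|\,d\sigma(q)=\log(1+|z|)$ for real $z$.

Let $\sigma_s$ be $\sigma$ dilated by $s$, and put
\[
d(z)=\int\log|q-z|\,d\sigma_s(q)-\log|z+s| .
\]
In each half-plane, $d$ is the Poisson integral of its values on the real axis. On that axis define $\beta_0(z)=|z|/(1+|z|)^2$ for $z<0$, and $\beta_0(z)=0$ for $z\ge0$. Then
\[
d(z)=\log\frac{s+|z|}{|s+z|}\ge2\beta_0(z/s)\qquad(z\in\mathbb R).
\]

We also need a signed density whose potential is $\beta_0$. The function
\[
\Phi(z)=\frac1\pi\Big[\frac1{z-1}-\frac{z\log z}{(z-1)^2}\Big]
\]
is regular at $z=1$ and lies in the Hardy space $H^2$ of the upper half-plane. On the real axis $\mathrm{Im}\,\Phi=\beta_0$. Put
\[
\omega_0(q)=\frac1\pi\frac d{dq}\mathrm{Re}\,\Phi(q)=\frac{(q+1)\log|q|-2(q-1)}{\pi^2(q-1)^3}.
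\]
Integration by parts and the conjugate Poisson formula show that $\int\log|q-z|\,\omega_0(q)dq$ is the Poisson integral of $\beta_0$. The mass of $\omega_0$ is $\pi^{-2}$ on $q>0$ and $-\pi^{-2}$ on $q<0$. Also $|\omega_0|\le C\sigma$ as measures.

Average the function $\beta_0$ and the measure $\omega_0$ over dilations by $e^\xi$, with weight $g(\xi)=\frac32e^{-3|\xi|}$. Call the results $\beta$ and $\omega$, and extend $\beta$ to complex $z$ by the Poisson integral. As functions of $\xi=\log|q|$, both $\beta_0$ on the negative axis and the density $\xi/(\pi^2\sinh\xi)$ of $\sigma$ have logarithmic derivative at most $1$ in modulus. A dilation by $e^\xi$ therefore changes each by a factor at most $e^{|\xi|}$. So there is an absolute constant $\kappa>0$ with $\kappa\beta\le d$ and $\kappa|\omega|\le\sigma_s/2$.

Thus $\mu_\pm=\sigma_s\pm\kappa\omega$ are probability measures bounded by $3\sigma$. Their mass on $q>0$ is $m_\pm=\frac12\pm\kappa/\pi^2$, and
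\begin{equation}\label{pot}
\int\log|q-z|\,d\mu_\pm(q)=\log|z+s|+d(z)\pm\kappa\beta(z)\ge\log|z+s|
\end{equation}
for all complex $z$.

\subsection{A pointwise bound}

Assume $r_{-s}\neq0$. Apply the inequality in Eq.~(\ref{pot}) to the zeros of $r_q$, and the equality to the zeros $z=-(1-\nu)/\nu$ of $\tau_q$. This gives
\begin{equation}\label{jensen}
\log|r_{-s}|\le\log\tau_s\pm\kappa S+\int\log|R_q|\,d\mu_\pm ,
\end{equation}
where $S$ is the sum of $\beta(z)$ over the zeros of $\tau_q$.

For such a zero, $\beta_0(ze^{-\xi})=\partial_\xi^2\log(1-\nu+\nu e^\xi)$. Integrate by parts twice. We have $g''=9g$ away from $0$, and the jump of $g'$ does not contribute because $\tau_1=1$. Hence
\[
S(x,y)=9\int g(\xi)\log\tau_{e^\xi}\,d\xi .
\]
For $q>0$, differentiation gives $\partial_x\partial_y\log\tau_q=(q-1)^2|R_q|^2$. Therefore
\begin{equation}\label{mixed}
A:=\partial_x\partial_yS=\int J(\xi)|R_{e^\xi}|^2d\xi\ge0,\qquad J(\xi)=9g(\xi)(e^\xi-1)^2 .
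\end{equation}
Since $|R_q|\le\max\{1,1/q\}$, we also have $A\le C$.

Consider first the part $q>0$ of the integral in Eq.~(\ref{jensen}). Let $\varrho(\xi)$ be the density of $\mu_\pm$ there. Concavity of the logarithm gives $\int\varrho\log(J|R|^2/\varrho)\,d\xi\le m_\pm\log(A/m_\pm)$. Both $\varrho$ and $\int\varrho|\log J|\,d\xi$ are bounded, so
\[
\int_{q>0}\log|R_q|\,d\mu_\pm\le\tfrac12m_\pm\log A+C .
\]

For $q<0$, let $G(q)$ be the $2\times2$ matrix of elements of $M_q^{-1}$ between $v(x)$ and $v(y)$. It is Hermitian for real $q$, so $\max\{1,|R_q|\}\le|\det(G(q)-i)|$. For $\mathrm{Im}\,q>0$ we have $\mathrm{Im}\,G\le0$, so this rational determinant has neither zeros nor poles there. Also $\|G(ib)\|\le2(1+1/b)$ for $b>0$. By Eq.~(\ref{poisson}),
\[
\int_{q<0}\log|R_q|\,d\mu_\pm\le3\,\mathbb E\log\big|\det\big(G(i|\mathcal C|)-i\big)\big|\le6\,\mathbb E\log(3+2/|\mathcal C|)<\infty .
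\]

Finally, $\tau_s\le e^{-(1-s)(y-x)}$. Choosing the better sign in Eq.~(\ref{jensen}) gives
\begin{equation}\label{point}
|r_{-s}|\le Ce^{-(1-s)(y-x)}K(x,y),\qquad
K=A^{1/4}\exp\Big(-\frac\kappa{2\pi^2}\big|\log A+2\pi^2S\big|\Big),
\end{equation}
with $K=0$ where $A=0$. Since $K\le C$, Eqs.~(\ref{cell}) and (\ref{point}) prove the bound on $|\rho_{ij}|$.

\subsection{The operator norm}

We use a rectangle argument in the spirit of the sublevel set estimates of Ref.~\cite{CCW}. For measurable sets $X,Y\subset[0,N']$ and integers $l,l'$, let $E$ be the set of $(x,y)\in X\times Y$ with $x<y$ and
\[
l\le\log A<l+1,\qquad l'\le2\pi^2S+l<l'+1 .
\]
On $E$ we have $K\le Ce^{l/4-c|l'|}$, and $S$ varies by less than $1/2$. By Eq.~(\ref{mixed}), the integral of $A$ over a rectangle with all four corners in $E$ is at most $1$. The part of $E$ in such a rectangle thus has area at most $e^{-l}$.

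Fix $x<x'$, and consider the $y$ for which both $(x,y)$ and $(x',y)$ lie in $E$. Any two such $y$ span a rectangle of this kind. So the pairs $(x'',y)\in E$ with $y$ of this type and $x<x''<x'$ have measure at most $e^{-l}$. Integrating over $x<x'$ in $X$, we find that the sections $E^y=\{x:(x,y)\in E\}$ satisfy
\[
\frac16\int|E^y|^3dy\le\frac12|X|^2e^{-l}.
\]
H\"older's inequality gives $|E|\le Ce^{-l/3}(|X||Y|)^{2/3}$. Also $|E|\le|X||Y|$. Summing over $l'$ and $l$,
\[
\iint_{X\times Y,\ x<y}K\le C\sum_le^{l/4}\min\big\{|X||Y|,\,e^{-l/3}(|X||Y|)^{2/3}\big\}\le C(|X||Y|)^{3/4}.
\]

If $f\ge0$ is normalized in $L^2$ and supported on an interval of length $b$, then $|\{f>\zeta\}|\le\min\{b,\zeta^{-2}\}$. Hence $\int_0^\infty|\{f>\zeta\}|^{3/4}d\zeta\le3b^{1/4}$. Decomposing two such functions into level sets shows that the block of $K$ between any two intervals of length $b$ has norm at most $C\sqrt b$.

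Now cut $[0,N']$ into pieces of length $b=\min\{N',(1-s)^{-1}\}$, the last possibly shorter. If there are several, the exponential in Eq.~(\ref{point}) decays geometrically with the distance between pieces. Summing the blocks gives $\|\rho_I\|\le C\sqrt b$, which proves Proposition~\ref{P1}.

\section{STABILITY OF THE CONDENSATE OCCUPATION}

We prove Proposition~\ref{P2}. Append $\ell$ auxiliary sites to the right of $I$, and consider the isometries
\[
Z=\begin{pmatrix}\sqrt{\gamma_I}\\ \sqrt{1-\gamma_I}\end{pmatrix},\qquad
Z'=\begin{pmatrix}\sqrt{\gamma_I'}\\ \sqrt{1-\gamma_I'}\end{pmatrix},\qquad D=\|Z-Z'\|_2 .
\]
We claim that the left side of Eq.~(\ref{stab1}) is at most $C\ell^{1/4}D$. For $D>1/2$ this follows from Proposition~\ref{P1}, so let $0<D\le1/2$.

The Slater determinants spanning the ranges of $Z$ and $Z'$ restrict to $\gamma_I$ and $\gamma_I'$. The principal angles between these ranges satisfy
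\[
\sum_l\sin^2\theta_l=\|(1-ZZ^\dagger)Z'\|_2^2\le D^2 .
\]
There are orthonormal vectors $e_l,e_l'$ such that the ranges are spanned by the $e_l$ and by the $e_l+\tan\theta_l\,e_l'$, respectively. Put
\[
\Psi(z)=\bigwedge_l(e_l+z\tan\theta_l\,e_l'),\qquad1\le\|\Psi(z)\|\le e^{|z|^2D^2}.
\]

Let $\phi$ be a unit vector on $I$, and $b(\phi)=\sum_j\phi_jb_j$. For every complex $z$, $\Psi(z)$ is a multiple of a Slater determinant. Proposition~\ref{P1} then gives $\|b(\phi)\Psi(z)\|\le C\ell^{1/4}$ on $|z|\le1/D$. By Cauchy's estimate,
\[
\|b(\phi)\Psi(1)-b(\phi)\Psi(0)\|\le C\ell^{1/4}D .
\]
Since $\|\Psi(1)\|=1+O(D^2)$, taking the supremum over $\phi$ proves the claim.

The Powers-St\o rmer inequality $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$ \cite{PS} gives $D^2\le2\|\gamma_I-\gamma_I'\|_1$, and hence Eq.~(\ref{stab1}).

If $\gamma'=U\gamma U^\dagger$, then $\sqrt{\gamma_I}=|\gamma1_I|$ and $\sqrt{\gamma_I'}=|\gamma U^\dagger1_I|$, and likewise for $1-\gamma$. The Araki-Yamagami inequality $\||X|-|Y|\|_2^2\le2\|X-Y\|_2^2$ \cite{AY} gives $D^2\le2\ell\|U-1\|^2$, and hence Eq.~(\ref{stab2}).

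\section{SINGLE-PARTICLE PROPERTIES}

We prove Lemma~\ref{L1}. Choose $k_F<k_1<k_2$ and $k_2+k_0<k_3<\pi/2$. Let $0\le\chi(k)\le1$ be a smooth momentum cutoff, equal to $1$ for $|k|\le k_1$ and to $0$ for $|k|\ge k_2$.

\subsection{Localization of the occupied orbitals}

Since $\|h_0\|\le3$, the trap energy is bounded on the range of $\gamma_0$. Hence $\|Fj\,\gamma_0\|\le C$. Writing $Fj=h_e-h_0$ and using conservation of $h_e$ extends this bound to all times. Each occupied orbital thus has most of its weight on $C/F$ sites, so $N\le C/F$.

Conversely, take the Dirichlet modes of $|j|\le c/F$ with wave number below $k_F/2$. For small $c$ we have $h_{\rm init}<E_F$ on their span, so $N\ge c'/F$.

Let $Q$ project on $|k|\le k_1$, and put $h'=h_{\rm init}+4Q$. Then $h'\ge-2\cos k_1-\delta\ge E_F+c$. Since $Q(1-\chi)=0$,
\[
(1-\chi)\gamma_0=\int_0^\infty e^{-\tau h'}\,[h_{\rm init},1-\chi]\,\gamma_0\,e^{\tau h_{\rm init}}d\tau .
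\]
The staggered potential contributes $O(\delta)$ to the commutator. For the trap, use
\[
|V(Fi)-V(Fj)|\le CF|i-j|\,(|Fj|+F|i-j|)
\]
and the rapid decay of the kernel of $\chi$. This gives $\|[V,\chi]\gamma_0\|\le CF$. Therefore
\begin{equation}\label{mom}
\|(1-\chi)\gamma_0\|\le C\sqrt F .
\end{equation}
As $\Pi\chi=0$, part (i) follows.

\subsection{The two branches}

Let $\hat\psi(k)=\sum_je^{-ikj}\psi_j$. Along $k'=k-Ft$, the Schr\"odinger equation for the pair $\big(\hat\psi(k',t),\hat\psi(k'+\pi,t)\big)$ becomes
\[
\frac{dY}{dk'}=\frac iF(-2\cos k'\,\sigma_z+\delta\sigma_x)\,Y .
\]
If $Y$ is a unitary fundamental solution, the propagator is $Y(k')Y(k)^{-1}$.

On the interval $|k'+m\pi|\le k_3$, the matrix in brackets is diagonalized by a rotation $1+O(\delta)$ whose derivative is $O(\delta)$. Duhamel's formula in the rotated frame gives
\[
Y(k')=e^{i\varphi_m(k')\sigma_z/F}\,Y(-m\pi)+O(\delta),\qquad
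\varphi_m(k')=(-1)^{m+1}\int_{-m\pi}^{k'}\sqrt{4\cos^2k+\delta^2}\,dk .
\]
Let $(\alpha_1,\alpha_2)$ be the first column of $Y(-m\pi)Y(0)^{-1}$. It is a unit vector independent of $k$. For $|Ft-m\pi|\le k_0$ and $\hat\psi(k)$ supported in $|k|\le k_2$, we obtain
\begin{equation}\label{branches}
\begin{split}
\hat\psi(k',t)&=\big[\alpha_1e^{i[\varphi_m(k')-\varphi_0(k)]/F}+O(\delta)\big]\hat\psi(k),\\
\hat\psi(k'+\pi,t)&=\big[\alpha_2e^{-i[\varphi_m(k')+\varphi_0(k)]/F}+O(\delta)\big]\hat\psi(k).
\end{split}
\end{equation}
All intermediate passages are contained exactly in $\alpha_1,\alpha_2$, so the error does not grow with $m$.

The projector $\Pi$ selects exactly one of the two branches. Taking Hilbert-Schmidt norms and using Eq.~(\ref{mom}) gives
\begin{equation}\label{amp}
\sqrt{p(1-p)}=|\alpha_1\alpha_2|+O(\sqrt F).
\end{equation}

\subsection{Occupation of a local mode}

Let $f$ be as in part (ii). Put $\varepsilon=\|[1-\gamma(t)]f\|+\sqrt F$ and $\psi=\chi\gamma_0u(t)^\dagger f$. By Eq.~(\ref{mom}), $f=u(t)\psi+O(\varepsilon)$ in norm, and so $\|\psi\|=1+O(\varepsilon)$.

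Let $0\le\zeta(k')\le1$ be a smooth cutoff supported in $|k'+m\pi|<k_3$ and equal to $1$ for $|k'+m\pi|\le k_2+k_0$. Put $f_1=\zeta f$ and $f_2=\zeta(-1)^jf$. These pick out the two lines of Eq.~(\ref{branches}), so
\begin{equation}\label{relation}
\|f_1\|=|\alpha_1|+O(\varepsilon),\qquad
\|\alpha_1f_2-\alpha_2e^{-2i\varphi_m/F}f_1\|\le C\varepsilon .
\end{equation}

The two vectors in the last norm are almost orthogonal. Indeed, the kernel of $\zeta^2e^{-2i\varphi_m/F}$ at distance $r$ is
\[
\int\zeta(k')^2\,e^{i[Frk'-2\varphi_m(k')]/F}\,\frac{dk'}{2\pi}.
\]
Here $|\varphi_m'|\ge2\cos k_3$, so the phase is nonstationary for $|Fr|\le2\cos k_3$. Two integrations by parts bound the kernel by $CF^2$. On an interval of at most $c/F$ sites this operator therefore has norm at most $CF$. Thus $\langle f_2,e^{-2i\varphi_m/F}f_1\rangle=O(F)$.

Equation~(\ref{relation}) now gives $|\alpha_2|\|f_1\|\le C\varepsilon$, and hence $|\alpha_1\alpha_2|\le C\varepsilon$. With Eq.~(\ref{amp}), this is part (ii).

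\section{COHERENCE OF THE INITIAL STATE}

We prove Lemma~\ref{L2}. Take $L=c/F$ for a flat trap and $L=cF^{-1/2}$ otherwise. Since $V(x)\le Cx^2$, a small enough $c$ ensures that $V(Fj)\le L^{-2}$ for $|j|\le4L$ in both cases. We compare three states on $I$.

The first is the uniform Fermi sea $\gamma^{\rm u}=1_{|k|\le k_F}$. Its bosonic density matrix at distance $r$ is half the $r\times r$ Toeplitz determinant with symbol $e^{ik}\,\mathrm{sgn}(k_F-|k|)$ \cite{Gangardt}. This symbol has two Fisher-Hartwig jumps with the same exponent $1/2$. Ehrhardt's theorem (Theorem 1.1 of Ref.~\cite{DIK}) applies when the exponents differ by less than $1$, and gives $\rho(r)=cr^{-1/2}[1+o(1)]$ with $c>0$. A constant test vector then yields $\lambda(\gamma^{\rm u}_I)\ge c\sqrt\ell$ for large $\ell$. For bounded $\ell$ the same follows from $\rho_{jj}=k_F/\pi$.

The second is $\gamma^\delta=1(h_0\le E_F)$. It equals $U\gamma^{\rm u}U^\dagger$, where $U$ rotates each pair $(k,k+\pi)$ with $|k|\le k_F$ by an angle $O(\delta)$. Since $\delta^2\le C/L$, Eq.~(\ref{stab2}) shows that passing to $\gamma^\delta$ changes $\lambda^{1/2}$ by at most $C\ell^{1/4}\sqrt{\ell/L}$.

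The third is $\gamma_0$. By Eq.~(\ref{stab1}), it remains to show that
\begin{equation}\label{trace}
\|(\gamma_0-\gamma^\delta)_I\|_1\le C\ell/L .
\end{equation}
We use Beurling's functions $\phi_\pm$ \cite{Vaaler}. After rescaling, they satisfy
\[
\phi_-\le1_{(-\infty,0]}\le\phi_+,\qquad\phi_+(E)-\phi_-(E)\le\frac C{1+E^2},
\]
and the Fourier transforms of $\phi_\pm'$ are bounded and supported in $[-1,1]$. Fourier inversion and Duhamel's formula give
\begin{equation}\label{duh}
\big\|\big[\phi_\pm\big(L(h_{\rm init}-E_F)\big)-\phi_\pm\big(L(h_0-E_F)\big)\big]1_I\big\|
\le CL\sup_{|t|\le L}\|Ve^{ith_0}1_I\| .
\end{equation}

Conjugating $h_0$ by $e^{|j|}$ produces an anti-Hermitian part of norm at most $2\sinh1<2.4$. Hence $\|e^{|j|}e^{ith_0}1_I\|\le e^{3.4L}$ for $|t|\le L$. Splitting the chain at $|j|=4L$ gives
\[
\|Ve^{ith_0}1_I\|\le L^{-2}+CL^2e^{-0.6L}.
\]
So the right side of Eq.~(\ref{duh}) is at most $C/L$.

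Both $(\gamma_0)_I$ and $\gamma^\delta_I$ therefore lie between the two matrices
\[
W_\pm=\big[\phi_\pm\big(L(h_0-E_F)\big)\big]_I\pm C/L .
\]
The bands $\pm\sqrt{4\cos^2k+\delta^2}$ reach $E_F$ only at the Fermi points, where the slope is bounded away from zero. Each diagonal entry of $W_+-W_-$ is thus at most $C/L$. The trace norm in Eq.~(\ref{trace}) is at most $2\tr(W_+-W_-)\le C\ell/L$, which completes the proof.

\end{document}
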